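\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\LARGE Global Energy-Conserving Weak Solutions for\\ Viscous Heat-Conducting Gaseous Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global weak solutions of the Navier-Stokes-Fourier system for an ideal gas with constant coefficients in a ball, for large spherically symmetric data in two and three dimensions. The solutions conserve the total energy and converge to equilibrium. They satisfy the balance laws of mass, momentum and energy in the whole ball, including any vacuum around the center; at the center itself, the energy flux is taken as a principal value. Since the work of Hoff and Jenssen, the energy equation had been known only inside the fluid region.
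\end{abstract}

\section{Formulation and Notation}

A viscous, heat-conducting ideal gas in the unit ball $B\subset\mathbb{R}^n$, $n=2,3$, obeys the Navier-Stokes-Fourier system
\begin{equation}\label{NSF}
\begin{split}
\partial_t\rho+\nabla\cdot(\rho\bu)&=0,\\
\partial_t(\rho\bu)+\nabla\cdot(\rho\bu\otimes\bu)+\nabla p&=\nabla\cdot\mathbb{S},\\
\partial_t(\rho e)+\nabla\cdot((\rho e+p)\bu)&=\nabla\cdot(\mathbb{S}\bu)+\kappa\Delta\theta,
\end{split}
\end{equation}
with no slip and no heat flux on $\partial B$. Here $\rho$ is the density, $\bu$ the velocity and $\theta$ the temperature, in units for which the specific heat is one. The specific total energy, the pressure and the viscous stress are
\[
e=\theta+\tfrac12|\bu|^2,\qquad p=R\rho\theta,\qquad
\mathbb{S}=\mu(\nabla\bu+\nabla\bu^{T})+\lambda(\nabla\cdot\bu)\mathbb{I}.
\]
The constants are subject only to the physical restrictions
\[
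R=\gamma-1>0,\qquad \kappa>0,\qquad \mu>0,\qquad 2\mu+n\lambda\geq0 .
\]

We study spherically symmetric motions: $\rho$ and $\theta$ depend on $t$ and $r=|\bx|$, and $\bu=u(t,r)\bx/r$. Put
\[
m=n-1,\quad \nu=2\mu+\lambda>0,\quad w=\partial_ru+\frac{mu}{r},\quad
\sigma=\nu w-p,\quad D_t=\partial_t+u\partial_r .
\]
For classical solutions, \eqref{NSF} becomes
\begin{equation}\label{rad}
D_t\rho+\rho w=0,\qquad \rho D_tu=\partial_r\sigma,\qquad
\rho D_t\theta-\kappa\Delta\theta=Q-pw,
\end{equation}
where $\Delta=r^{-m}\partial_rr^m\partial_r$ and
\begin{equation}\label{Q}
Q=\mathbb{S}:\nabla\bu=\Big(\lambda+\frac{2\mu}{n}\Big)w^2
+\frac{2\mu m}{n}\Big(\partial_ru-\frac ur\Big)^2\geq0 .
\end{equation}
The ball will be approximated by annuli $a<r<1$, on which we impose
\begin{equation}\label{bc}
u=\partial_r\theta=0\quad\text{at } r=a\text{ and } r=1 .
\end{equation}

Multiplying $\rho,\mu,\lambda,\kappa$ by a common factor, we may assume that $\int\rho r^mdr=1$. The Lagrangian mass variable $x=\int_a^r\rho s^mds$ then ranges over $[0,1]$. With $v=1/\rho$ and $D_x=vr^{-m}\partial_r$, we have
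\begin{equation}\label{lag}
D_tr=u,\qquad r^mD_xr=v,\qquad \nu D_tv=\sigma v+R\theta,\qquad D_tu=r^mD_x\sigma .
\end{equation}
A function is denoted by the same letter in both coordinate systems, and $dx=\rho r^mdr$.

For \eqref{NSF}, global solutions are known near equilibrium \cite{MN}, and for large data in one dimension \cite{KS} and in symmetric domains that exclude the origin \cite{N,J}. The general weak theories \cite{F,FN,BD} modify the pressure law and let the transport coefficients depend on the state. When the origin is included, one cannot count on classical solutions in three dimensions. Following the barotropic construction of \cite{MRRS}, Gu and Huang \cite{GH} have recently obtained radial solutions of the full system that implode in finite time.

Symmetric weak solutions in domains containing the origin were constructed for barotropic gases by Hoff \cite{H} and by Jiang and Zhang \cite{JZ}. For the full system the basic result is due to Hoff and Jenssen \cite{HJ}, who let $a\to0$ in \eqref{rad}, \eqref{bc}. Their limit may contain a ball of vacuum around the center, and the velocity and the temperature are controlled only outside of it. As a consequence:
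\begin{itemize}
\item the energy equation is obtained only for test functions supported in the fluid region;
\item a loss of energy at the center is not excluded;
\item on the whole ball, the viscous force is only a limit of approximate forces, not expressed through a velocity field.
\end{itemize}
Jiang, Jiang and Yin \cite{JJY} obtained the momentum equation on the whole domain in two dimensions. Chen, Huang and Zhu \cite{CHZ} extended the theory of \cite{HJ} to the Cauchy problem. Their energy equation is again confined to the fluid region, and they pose the identification of the viscous force as a question after their main theorem.

In this article we resolve these three points for spherically symmetric flow in a ball. Our data are measurable functions such that, for some $0\leq b_0<1$ and $K_0>0$,
\begin{equation}\label{data}
\begin{split}
&\rho_0=0\ \text{ for } r<b_0,\qquad K_0^{-1}\leq\rho_0\leq K_0\ \text{ for } b_0<r<1,\\
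&\theta_0>0,\qquad \int_0^1\rho_0\big(u_0^2+\theta_0+|\log\theta_0|\big)r^mdr<\infty .
\end{split}
\end{equation}
The case $b_0=0$ is that of data without vacuum. We write $E=\int_0^1\rho_0e_0r^mdr$.

To state the results, we define the entropy production and the enclosed energy by
\[
\cD(t)=\int_a^1\Big(\kappa|\partial_r\log\theta|^2+\frac Q\theta\Big)r^mdr,
\qquad H(t,r)=\int_a^r\rho e\,s^mds,
\]
with $H=0$ for $r<a$. Integrating the energy equation from $a$ to $r$ gives
\begin{equation}\label{Heq}
r^{-m}\partial_tH=\partial_rZ+\frac{m\lambda u^2}{r}-(\rho e+p)u,
\qquad Z\equiv\kappa\theta+\frac\nu2u^2 .
\end{equation}
Note that $Z$ is comparable to $e$. The first theorem contains the a priori estimates.

\begin{theorem}\label{apriori}
Let $0<a\leq\frac12$. Let $(\rho,u,\theta)$, with $\rho,\theta>0$, be a global classical solution of \eqref{rad}, \eqref{bc} whose initial values, as functions of $x$, satisfy
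\begin{equation}\label{K}
v_{in}\geq\frac1K\ \text{on }[0,1],\quad v_{in}\leq K\ \text{on }[a,1],\quad
\frac1K\leq\int_0^1e_{in}dx\leq K,\quad \int_0^1|\log\theta_{in}|dx\leq K .
\end{equation}
Then for every interval $I\subset[0,\infty)$ of length one and every $0<\delta\leq\frac12$,
\begin{gather}
\sup_{0\leq x\leq1}\int_I(r^{2m}e)(t,x)\,dt+\int_I\!\int_0^1r^{2m}e^2\,dxdt
+\int_I\!\int_a^1e\,r^{2m-1}drdt\leq C,\label{A1}\\
\int_IH(t,\delta)\,dt\leq C|\log\delta|^{-1/2},\label{A2}\\
\sup_{t\geq0,\;r\geq\delta}\rho+\int_I\!\int_\delta^1\big(p^2+|\partial_ru|^2\big)drdt\leq C_\delta
\qquad\text{if }\delta\geq2a.\label{A3}
\end{gather}
The constants depend on $K$ and on the physical parameters, but not on $a$ or $I$.
\end{theorem}

The last integral in \eqref{A1} and the gradient term in \eqref{A3} carry no factor $\rho$, so they remain effective in a vacuum. Fix a smooth function $0\leq\zeta\leq1$ with $\zeta=0$ on $[0,\frac12]$ and $\zeta=1$ on $[1,\infty)$, and put $\zeta_\varepsilon=\zeta(r/\varepsilon)$. In the next theorem, $\iint$ denotes the integral over $(0,\infty)\times B$, and test functions are smooth on $[0,\infty)\times\overline B$ and vanish for large $t$.

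\begin{theorem}\label{main}
Assume \eqref{data}. There exist spherically symmetric functions $\rho\geq0$, $\bu$, $\theta>0$ on $(0,\infty)\times B$, and a continuous function $b:[0,\infty)\to[0,1)$ with $b(0)=b_0$ and $b^n\in H^1_{loc}[0,\infty)$, with the following properties.

\smallskip\noindent
(i) The estimates \eqref{A1}--\eqref{A3} hold with $a=0$, $\cD\in L^1(0,\infty)$, and $u(t,1)=0$. In particular, $\bu\in L^1((0,T)\times B)$ for all $T$. The density is positive for $r>b(t)$, while for $r<b(t)$,
\begin{equation}\label{vac}
\rho=0,\qquad u=\frac{b'}{b}\,r,\qquad
\theta=\theta(t,b)+\frac{2\mu+n\lambda}{2\kappa}\Big(\frac{b'}{b}\Big)^2(b^2-r^2).
\end{equation}

\noindent
(ii) The total energy is conserved: $\int_B\rho e\,d\bx=\int_B\rho_0e_0\,d\bx$ for a.e.\ $t$.

\smallskip\noindent
(iii) The equations \eqref{NSF} hold in the whole ball. Namely,
\begin{equation}\label{wmass}
\iint\rho(\partial_t\varphi+\bu\cdot\nabla\varphi)+\int_B\rho_0\varphi(0)=0
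\end{equation}
for every $\varphi$;
\begin{equation}\label{wmom}
\iint\big\{\rho\bu\cdot\partial_t\bphi+\rho\bu\otimes\bu:\nabla\bphi+p\nabla\cdot\bphi
+\bu\cdot\mathcal{L}\bphi\big\}+\int_B\rho_0\bu_0\cdot\bphi(0)=0
\end{equation}
for every vector field $\bphi$ vanishing near $\partial B$, where $\mathcal{L}\bphi=\mu\Delta\bphi+(\mu+\lambda)\nabla(\nabla\cdot\bphi)$; and
\begin{equation}\label{wen}
\begin{split}
&\iint\rho e\,\partial_t\varphi+\int_B\rho_0e_0\varphi(0)\\
&\quad+\lim_{\varepsilon\to0}\iint\big\{\big((\rho e+p)\bu-\mathbb{S}\bu\big)\cdot\zeta_\varepsilon\nabla\varphi
+\kappa\theta\,\nabla\cdot(\zeta_\varepsilon\nabla\varphi)\big\}=0
\end{split}
\end{equation}
for every $\varphi$ with $\partial_r\varphi=0$ on $\partial B$. Moreover,
\begin{equation}\label{pv}
\iint\bu\cdot\mathcal{L}\bphi=-\lim_{\varepsilon\to0}\iint\zeta_\varepsilon\,\mathbb{S}:\nabla\bphi .
\end{equation}

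\noindent
(iv) Let $S=\log\theta-R\log\rho$ be the entropy. For every $\varphi\geq0$ vanishing near $\bx=0$,
\[
\iint\Big\{\rho S(\partial_t\varphi+\bu\cdot\nabla\varphi)-\kappa\nabla\log\theta\cdot\nabla\varphi
+\Big(\kappa|\nabla\log\theta|^2+\frac Q\theta\Big)\varphi\Big\}+\int_B\rho_0S_0\varphi(0)\leq0 .
\]
Also $\int_0^1S(t)\,dx\geq\int_0^1S_0\,dx+\int_0^t\cD\,d\tau$ for a.e.\ $t$.
\end{theorem}

Since no energy is lost, the final state is determined by the data.

\begin{theorem}\label{large}
The solution of Theorem \ref{main} tends to the state of rest with the same mass and energy, which in our normalization is $\bar\rho=n$, $\bar\theta=E$. More precisely, as $t\to\infty$,
\[
b(t)+\|\rho(t)-\bar\rho\|_{L^1(B)}+\int_t^{t+1}\!\!\int_B\rho\big(|\bu|^2+|\theta-\bar\theta|\big)d\bx d\tau\to0 .
\]
\end{theorem}

We point out the limits of these statements. The principal values in \eqref{wen} and \eqref{pv} concern the single point $\bx=0$. None is needed in the vacuum or on its boundary, but we do not prove that the energy flux and the stress are absolutely integrable at the center. The local entropy inequality is also proved only away from that point. Nothing is claimed about uniqueness, or about whether a vacuum actually forms when $b_0=0$. External forces and swirl, which are allowed in \cite{HJ}, and the Cauchy problem of \cite{CHZ} are not treated.

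The main difficulty is that the usual Lagrangian estimates degenerate as $x\to0$, while the particles of small label may occupy a region of positive volume. We follow the strategy that Jang \cite{Jang} devised for the local theory of viscous gaseous stars. The outer zone is estimated in Lagrangian coordinates and the inner zone in Eulerian coordinates. Each estimate pays for the terms left over by the other, and the density is recovered from an exponential formula along particle paths. Here this is carried out at the level of finite energy and for all time. The outer estimates, which are of the type introduced by Kazhikhov and Shelukhin \cite{KS} and localized in \cite{H,HJ}, control the temperature at the wall. That is the only term left over when \eqref{Heq} is multiplied by $(1+H)r^{2m}$. The resulting inner estimate limits the speed of every particle, however small its label. The exponential formula can then be restarted after each visit of a particle to the center, and this bounds the density.

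The multiplier $(1+H)r^{2m}$ is the main new ingredient. It gives a weighted analogue, for the total energy, of the $H^{-1}$ estimate for the porous medium equation \cite{Br}. The power $2m$ is large enough to absorb the convective flux. It is also just small enough to exclude both a concentration of energy at the center and the point source $u=r^{-m}$ inside a vacuum. The second new ingredient is a maximum principle for the defects of compactness in the vacuum, where no time derivative is controlled.

Sections \ref{s2} and \ref{s3} contain the outer and the inner estimates, and Section \ref{s4} combines them to prove Theorem \ref{apriori}. In Section \ref{s5} we set up the approximation and take the limit in the fluid. Section \ref{s6} deals with the vacuum. Theorems \ref{main} and \ref{large} are proved in Section \ref{s7}.

\section{Outer Estimates in Lagrangian Coordinates}\label{s2}

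In Sections \ref{s2}--\ref{s4}, $(\rho,u,\theta)$ is a solution as in Theorem \ref{apriori}. The letters $c,C$ denote positive constants independent of $a$ and of time, and subscripts indicate further dependence. The energy $\int_0^1e\,dx$ and the volume $\int_0^1v\,dx=(1-a^n)/n$ are constant. In particular, $0\leq H\leq K$.

\begin{lemma}\label{entropy}
We have
\begin{gather}
\sup_{t\geq0}\int_0^1\big(|\log\theta|+|\log v|\big)dx+\int_0^\infty\cD\,dt\leq C,\qquad
r(t,x)^n\geq x\exp(-C/x),\label{ent}\\
|\log\theta|\leq C_\delta\big(1+\cD(t)^{1/2}\big)\quad\text{wherever } r\geq\delta.\label{logth}
\end{gather}
\end{lemma}

\begin{proof}
Divide the last equation of \eqref{rad} by $\rho\theta$ to get
\begin{equation}\label{enteq}
D_t(\log\theta+R\log v)=\kappa D_x(r^m\partial_r\log\theta)
+v\Big(\kappa|\partial_r\log\theta|^2+\frac Q\theta\Big).
\end{equation}
Hence $\int(\log\theta+R\log v)dx-\int_0^t\cD$ is constant, and it is bounded below by \eqref{K}. The positive parts of $\log\theta$ and $\log v$ are at most $\theta$ and $v$. This proves the first bound. By Jensen's inequality, $r^n\geq\int_0^xv\,dy\geq x\exp(-C/x)$. Finally, at each time there is a point with $x\geq\frac12$, and thus $r\geq c$, at which $|\log\theta|\leq C$. Integrating $\partial_r\log\theta$ from this point gives \eqref{logth}.
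\end{proof}

Let $\Gamma(t,x)=\frac1\nu\int_0^t\sigma(\tau,x)d\tau$. The third equation of \eqref{lag} gives, for fixed $x$ and $t_0\leq t$,
\begin{equation}\label{formula}
v(t)=v(t_0)\exp\{\Gamma(t)-\Gamma(t_0)\}+\frac R\nu\int_{t_0}^t\theta(\tau)\exp\{\Gamma(t)-\Gamma(\tau)\}d\tau .
\end{equation}
The exponent is controlled by the position of the particle, regardless of its label.

\begin{lemma}\label{stress}
If $r(\cdot,x)\geq\delta$ on $[\tau,t]$, then
\[
-C_\delta(1+t-\tau)\leq\Gamma(t,x)-\Gamma(\tau,x)\leq C_\delta-c(t-\tau).
\]
\end{lemma}

\begin{proof}
For $\phi\in C^1[a,1]$ with $\phi(a)=0$, the momentum equation yields
\begin{equation}\label{virial}
\frac{d}{dt}\int_0^1u\,\phi(r)\,dx=\int_0^1u^2\phi'(r)\,dx+\phi(1)\sigma(t,1)-\int_a^1\sigma\,(r^m\phi)'dr .
\end{equation}
Take $\phi_a=(r-a^nr^{-m})/(1-a^n)$, so that $0\leq\phi_a\leq\phi_a(1)=1$ and $1\leq\phi_a'\leq2n$. Since the volume is constant, $\int\sigma r^mdr=\int\sigma v\,dx=-R\int\theta\,dx$, and \eqref{virial} determines $\sigma(t,1)$. Next, integrate $D_x\sigma=D_t(ur^{-m})+mu^2r^{-n}$ from $x$ to $1$. We obtain
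\begin{equation}\label{sigma}
\begin{split}
\sigma(t,x)={}&\frac{d}{dt}\Big\{\int_0^1u\phi_a\,dy-\int_x^1\frac{u}{r^m}dy\Big\}\\
&-\int_0^1\Big(u^2\phi_a'+\frac{nR\,\theta}{1-a^n}\Big)dy-m\int_x^1\frac{u^2}{r^n}dy .
\end{split}
\end{equation}
When $r(t,x)\geq\delta$, the expression in braces is bounded by $C_\delta$. The second line lies between $-C_\delta$ and $-c$, because the energy lies between $1/K$ and $K$.
\end{proof}

\begin{lemma}\label{outer}
Let $a\leq h\leq\frac12$. For $x\geq h$ and $t\geq0$ we have $v\leq C_h$ and $\theta\leq C_h(1+\cD(t))$. In particular, $\int_I\theta(t,1)\,dt\leq C$.
\end{lemma}

\begin{proof}
Let $V(t)=\max_{x\geq h}v(t,x)$. By \eqref{ent}, $r\geq c_h$ for $x\geq h$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{osc}
\Big(\int_h^1|D_x\sqrt\theta|\,dx\Big)^2\leq\int_h^1\frac{|D_x\theta|^2}{v\theta^2}dx\int_h^1v\theta\,dx\leq C_h\cD V .
\end{equation}
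As $\min_{x\geq h}\theta\leq2K$, it follows that $\theta\leq C_h(1+\cD V)$ for $x\geq h$. Insert this in \eqref{formula} with $t_0=0$ and use Lemma \ref{stress}:
\[
V(t)\leq C_h+C_h\int_0^t\exp\{-c(t-\tau)\}(1+\cD V)\,d\tau\leq C_h+C_h\int_0^t\cD V\,d\tau .
\]
Gronwall's inequality and \eqref{ent} show that $V\leq C_h$, and the lemma follows.
\end{proof}

\section{Inner Estimates in Eulerian Coordinates}\label{s3}

All three bounds in \eqref{A1} come from one identity.

\begin{lemma}\label{inner}
The estimate \eqref{A1} holds.
\end{lemma}

\begin{proof}
Fix $x\in[0,1]$ and let $\xi(t)=r(t,x)$, so that $\xi'=u(t,\xi)$. Multiply \eqref{Heq} by $(1+H)r^{2m}$, integrate over $\xi<r<1$, and integrate the term $\partial_rZ$ by parts. Since
\[
\partial_rH=\rho e\,r^m,\qquad 2mZ-m\lambda u^2=2m(\kappa\theta+\mu u^2),
\]
the result is
\begin{equation}\label{key}
\begin{split}
&\frac{d}{dt}\int_\xi^1\Big(H+\frac{H^2}{2}\Big)r^mdr+\big[(1+H)r^{2m}Z\big]_{r=\xi}
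+\int_x^1r^{2m}eZ\,dy\\
&\qquad+2m\int_\xi^1(1+H)(\kappa\theta+\mu u^2)r^{2m-1}dr\\
&=\kappa\big[(1+H)\theta\big]_{r=1}-\Big[\Big(H+\frac{H^2}{2}\Big)r^mu\Big]_{r=\xi}
-\int_x^1(1+H)(e+R\theta)\,r^mu\,dy .
\end{split}
\end{equation}
Recall that $0\leq H\leq K$, $e+R\theta\leq\gamma e$ and $|u|\leq CZ^{1/2}$. By Young's inequality, the last two terms are together at most
\[
\frac12\big[r^{2m}Z\big]_{r=\xi}+\frac12\int_x^1r^{2m}eZ\,dy+C+C\int_0^1e\,dy .
\]
The first two of these are absorbed on the left, and the others are bounded. Now integrate \eqref{key} over $I$. The differentiated quantity is bounded, and the wall term is controlled by Lemma \ref{outer}. Since $Z\geq ce$, we get the first bound in \eqref{A1}. The choice $x=0$ gives the other two.
\end{proof}

Next we show that the energy does not accumulate at the center.

\begin{lemma}\label{center}
The estimate \eqref{A2} holds.
\end{lemma}

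\begin{proof}
We may assume $\delta>a$. Let $L=|\log\delta|$ and
\[
g(r)=\min\Big\{1,\frac{|\log r|}{L}\Big\},\qquad \phi(r)=r^{-m}\int_a^rg(s)s^mds .
\]
Since $|g'|\leq1/(Lr)$, an integration by parts gives
\[
\frac\phi r\leq r^{-n}\int_0^rg\,s^mds\leq\frac gn+\frac{1}{n^2L}.
\]
Therefore $0\leq\phi\leq2/L$ and $\phi'=g-m\phi/r\geq g/n-1/L$. We use this $\phi$ in \eqref{virial} and integrate over $I$. By Lemma \ref{stress}, $|\int_I\sigma(t,1)dt|\leq C$. Hence
\[
\int_I\!\int_a^1g\Big(\frac{\rho u^2}{n}+p\Big)r^mdrdt\leq\frac CL+\nu\int_I\!\int_a^1g\,\partial_r(r^mu)\,drdt .
\]
The left side is at least $c\int_IH(t,\delta)dt$. For the viscous term, we have
\[
\int_a^1g\,\partial_r(r^mu)\,dr=\frac1L\int_\delta^1u\,r^{m-1}dr
\leq L^{-1/2}\Big(\int_a^1u^2r^{2m-1}dr\Big)^{1/2},
\]
and Lemma \ref{inner} finishes the proof.
\end{proof}

For a measurable set $A\subset I\times(0,1)$, apply \eqref{A2} where $r<\delta$ and \eqref{A1} where $r\geq\delta$. This gives
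\begin{equation}\label{equi}
\iint_Ae\,dxdt\leq C|\log\delta|^{-1/2}+C\delta^{-m}|A|^{1/2}.
\end{equation}
Thus $e$ is equi-integrable in Lagrangian coordinates, uniformly in $a$ and $I$.

\section{Combining the Estimates}\label{s4}

We now return to the formula \eqref{formula} with the information on particle paths contained in Lemma \ref{inner}.

\begin{lemma}\label{density}
For every $\delta>0$, we have $\rho\leq C_\delta$ wherever $r\geq\delta$.
\end{lemma}

\begin{proof}
Since $D_tr^n=nr^mu$, the first bound in \eqref{A1} gives
\begin{equation}\label{path}
\sup_{0\leq x\leq1}\int_I|D_tr^n|^2dt\leq C .
\end{equation}
Hence there is $\ell=\ell(\delta)\in(0,1)$ with the following property: if $r(t,x)\geq\delta$, then $r(\tau,x)\geq\delta/2$ for all $\tau\geq0$ in $[t-\ell,t]$. Lemma \ref{stress} applies on that interval.

If $t\leq\ell$, the first term of \eqref{formula} with $t_0=0$ gives $v(t,x)\geq c_\delta v_{in}(x)\geq c_\delta/K$. If $t>\ell$, we use the second term with $t_0=t-\ell$, and Jensen's inequality:
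\[
v(t,x)\geq c_\delta\int_{t-\ell}^t\theta(\tau,x)\,d\tau
\geq c_\delta\,\ell\exp\Big\{-\frac1\ell\int_{t-\ell}^t|\log\theta(\tau,x)|\,d\tau\Big\}.
\]
The last integral is at most $C_\delta$, by \eqref{logth} and \eqref{ent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{apriori}]
Only the integral in \eqref{A3} remains. Since $p^2r^mdr=R^2\rho\theta^2dx$, Lemma \ref{density} and \eqref{A1} bound $p$ in $L^2(I\times(\delta/2,1))$. The momentum equation gives
\[
\frac12\frac{d}{dt}\int_0^1\zeta_\delta^2u^2dx
=\int_0^1\zeta_\delta\zeta_\delta'u^3dx-\int_a^1(\nu w-p)\big(\zeta_\delta^2w+2\zeta_\delta\zeta_\delta'u\big)r^mdr,
\]
and so
\[
\frac{d}{dt}\int_0^1\zeta_\delta^2u^2dx+\nu\int_a^1\zeta_\delta^2w^2r^mdr
\leq C_\delta\int_0^1(1+r^{2m}e^2)\,dx+C_\delta\int_{\delta/2}^1(p^2+u^2)\,dr .
\]
The right side is bounded in $L^1(I)$. As $\partial_ru=w-mu/r$, this proves \eqref{A3}.
\end{proof}

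\section{Approximate Solutions}\label{s5}

We use the classical existence theorem on an annulus (\cite{N}; see also \cite{J,HJ,CHZ}). \emph{Let $0<a<1$, and let the initial values be smooth, with $\rho_{in},\theta_{in}>0$. Suppose that near both boundaries $u_{in}$ vanishes and $\rho_{in},\theta_{in}$ are constant. Then \eqref{rad}, \eqref{bc} has a unique global classical solution, and $\rho,\theta$ remain positive.}

Regard the data \eqref{data} as functions of $x\in(0,1)$. Then $v_0$ is bounded above and below, and $\int_0^1v_0\,dx=(1-b_0^n)/n$. Choose smooth functions $\tilde v^a$, constant near both endpoints and uniformly bounded above and below, which have the same integral as $v_0$ and converge to it a.e.\ as $a\to0$. Choose also $0\leq\chi^a\in C_c^\infty(0,a)$ with integral $b_0^n/n$, and set
\[
v_{in}^a=(1-a^n)(\tilde v^a+\chi^a),\qquad r_{in}^a(x)^n=a^n+n\int_0^xv^a_{in}\,dy .
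\]
Then $r^a_{in}(1)=1$. By truncation and mollification, choose $u^a_{in}\in C_c^\infty(0,1)$ and smooth $\theta^a_{in}>0$, constant near the endpoints, such that
\[
u^a_{in}\to u_0\ \text{in }L^2(0,1),\qquad
\theta^a_{in}\to\theta_0,\quad\log\theta^a_{in}\to\log\theta_0\ \text{in }L^1(0,1).
\]
These data satisfy \eqref{K} with a fixed $K$. The corresponding solutions carry the superscript $a$. All limits are taken along a sequence $a\to0$, and we pass to subsequences without comment.

\begin{lemma}\label{lagconv}
There are functions $r,v,u,\theta$ of $(t,x)$, with $\theta>0$, such that for all $T,h>0$:
\begin{enumerate}
\item[(a)] $r^a\to r$ uniformly on $[0,T]\times[h,1]$;
\item[(b)] for a.e.\ $t$, $u^a(t)\to u(t)$ and $\theta^a(t)\to\theta(t)$ uniformly on $[h,1]$;
\item[(c)] $u^a\to u$ in $L^2((0,T)\times(0,1))$ and $\theta^a\to\theta$ in $L^1((0,T)\times(0,1))$;
\item[(d)] $v^a\to v$ a.e., $c_h\leq v\leq C_h$ for $x\geq h$, and $r^mD_xr=v$, $D_tr=u$.
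\end{enumerate}
The formula \eqref{formula} with $t_0=0$ holds for the limit, $\nu\Gamma$ being the time integral of \eqref{sigma} with $a=0$.
\end{lemma}

\begin{proof}
On $[h,1]$ and for small $a$, we have $r^a\geq c_h$ and $c_h\leq v^a\leq C_h$, by Lemmas \ref{entropy}, \ref{outer} and \ref{density}. Thus (a) follows from \eqref{path} and the Arzel\`a-Ascoli theorem.

By \eqref{A3}, \eqref{ent} and \eqref{logth}, the functions $u^a$ and $\log\theta^a$ are bounded in $L^2(0,T;H^1(h,1))$, and $\sigma^a,w^a$ are bounded in $L^2((0,T)\times(h,1))$. By \eqref{lag}, \eqref{enteq} and $D_t\log v^a=w^a$, the derivatives $D_tu^a$ and $D_t\log\theta^a$ are bounded in $L^1(0,T;H^{-1}(h,1))$. The Aubin-Lions-Simon lemma \cite{S} shows that $u^a$ and $\log\theta^a$ are relatively compact in $L^2(0,T;C[h,1])$. This gives (b), and (c) follows from \eqref{equi}.

For $x>0$ we have $\phi_a(r^a)\to r$ and $\phi_a'(r^a)\to1$, boundedly. By (c) and \eqref{sigma}, $\Gamma^a$ converges a.e., and it is bounded on $[0,T]\times[h,1]$. Hence the right side of \eqref{formula} converges in $L^1((0,T)\times(h,1))$, which proves (d) and the last assertion.
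\end{proof}

Define $b(t)=\lim_{x\downarrow0}r(t,x)$. Then $b<1$ and $b(0)=b_0$. By \eqref{path}, $b^n\in H^1_{loc}[0,\infty)$, so $b$ is continuous. The fluid region and the vacuum region
\[
\cF=\{(t,r):b(t)<r\leq1\},\qquad \cV=\{(t,r):0<r<b(t)\}
\]
are relatively open in $\Omega=[0,\infty)\times(0,1]$. Local convergence will refer to compact subsets of these sets, which may touch $t=0$.

The map $x\mapsto r(t,x)$ is locally bi-Lipschitz from $(0,1]$ onto $(b(t),1]$. It defines $\rho=1/v$, $u$ and $\theta$ as Eulerian functions on $\cF$. We put $\rho=0$ elsewhere. The inverse maps $x^a(t,r)$ converge locally uniformly on $\cF$. Hence, for a.e.\ $t$, $u^a$ and $\theta^a$ converge locally uniformly on $(b(t),1]$. Moreover, $e^a$ is bounded in $L^2_{loc}(\cF)$ by \eqref{A1}. Therefore
\begin{equation}\label{fluid}
u^a\to u\ \text{in }L^2_{loc}(\cF),\qquad\theta^a\to\theta\ \text{in }L^1_{loc}(\cF).
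\end{equation}

Terms that contain the factor $\rho$ can be handled in Lagrangian coordinates. For $\Phi$ continuous on $[0,T]\times[0,1]$, Lemma \ref{lagconv} gives
\begin{equation}\label{rhoterms}
\iint\rho^aG^a\,\Phi\,r^mdrdt=\iint G^a\,\Phi(t,r^a)\,dxdt\longrightarrow\iint\rho\,G\,\Phi\,r^mdrdt
\end{equation}
for $G=1,u,u^2,\theta$. If $\Phi$ vanishes near $r=0$, the same holds for every continuous function $G$ of $(u,\theta)$ with $|G|\leq C(1+e^{3/2})$, since the Lagrangian integrand is then bounded in $L^{4/3}$ by \eqref{A1}.

Finally, $u^a$ and $\log\theta^a$ converge weakly in $L^2(0,T;H^1(\delta,1))$ for all $T,\delta$, as functions of $(t,r)$. On $\cF$ the limits are $u$ and $\log\theta$. We use the first limit to define $u$ on all of $\Omega$. The second shows that
\[
\theta_b(t)=\lim_{r\downarrow b(t)}\theta(t,r)\in(0,\infty)
\]
exists for a.e.\ $t$ in the set $J=\{t\geq0:b(t)>0\}$. By Fatou's lemma and the first bound in \eqref{A1}, $\theta_b\in L^1_{loc}(J)$.

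\section{Convergence in the Vacuum Region}\label{s6}

The goal of this section is to extend \eqref{fluid} from $\cF$ to $\Omega$. We first show that the vacuum holds no energy, even for an instant.

\begin{lemma}\label{empty}
On compact subsets of $\cV$, we have $x^a\to0$ and $H^a\to0$ uniformly, and $p^a\to0$ in $L^2$.
\end{lemma}

\begin{proof}
Fix $T$ and $h<\frac12$, and let
\[
Y^a(t,x)=\int_a^{r^a(t,x)}H^as^mds=\frac1n\int_0^xe^a(t,y)\big(r^a(t,x)^n-r^a(t,y)^n\big)dy .
\]
We compute as in \eqref{key}, now with the multiplier $s^{2m}$, and drop the negative terms. Omitting the superscript, we find
\[
D_tY\leq Hr^mu+r^{2m}Z-\int_0^x(e+R\theta)r^mu\,dy
\leq C(1+r^{2m}e)+C\Big(\int_0^1r^{2m}e^2dy\Big)^{1/2}.
\]
By \eqref{A1}, the average $\bar Y^a(t)=\frac1h\int_h^{2h}Y^adx$ therefore satisfies
\begin{equation}\label{oneside}
\bar Y^a(t)\leq\bar Y^a(\tau)+C_{h,T}(t-\tau)^{1/2},\qquad0\leq\tau\leq t\leq T .
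\end{equation}
For $\tau=0$ and for a.e.\ $\tau>0$, we have $e^a(\tau)\to e(\tau)$ in $L^1(0,1)$. At these times
\[
\lim_{a\to0}\bar Y^a(\tau)\leq E\,\omega(h),\qquad
\omega(h)\equiv\max_{0\leq t\leq T}\big(r(t,2h)^n-b(t)^n\big).
\]
Apply \eqref{oneside} with $\tau$ in a finite, arbitrarily fine net of such times containing $0$. It follows that $\limsup_a\max_{[0,T]}\bar Y^a\leq E\omega(h)$. By Dini's theorem, $\omega(h)\to0$ as $h\to0$.

On a compact subset of $\cV\cap\{t\leq T\}$ we have $b(t)^n-r^n\geq2d$ for some $d>0$. Thus $r^a(t,h)^n\geq r^n+d$ there for small $a$. This implies $x^a(t,r)\leq h$. Since $H^a$ increases with $r$, it also implies $H^a(t,r)\leq n\bar Y^a(t)/d$. As $h$ is arbitrary, the first two assertions follow.

Now multiply \eqref{Heq} by $H\Phi$, where $0\leq\Phi\in C^1_c(\cV)$, and integrate by parts in $t$ and $r$. Every term except $\iint\Phi Z\partial_rH$ contains a factor $H$, multiplied by a function that is bounded in $L^1$ by \eqref{A1}. Hence
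\[
\iint\Phi\,\rho^ae^aZ^ar^mdrdt\leq C_\Phi\max_{\operatorname{supp}\Phi}H^a\to0 .
\]
Since $p^2\leq C\rho^2eZ$, Lemma \ref{density} gives the last assertion.
\end{proof}

To straighten the interface, fix $0\leq\psi\in C^1_c(J)$, which need not vanish at $t=0$. Choose $z_1>1$ such that $z_1b<1$ on its support, and write
\[
\av{f}(z)=\int\psi(t)f(t,zb(t))\,dt,\qquad0<z<z_1 .
\]
Then $\partial_z\av f=\av{b\,\partial_rf}$ and $\Delta\av f=\av{b^2\Delta f}$, where on the left $\Delta$ acts in the variable $z$. For $\phi\in C_c^\infty(0,z_1)$, $k\in\mathbb{R}$ and a Lipschitz function $\eta$, each approximate solution satisfies
\begin{equation}\label{transport}
\begin{split}
\int\av{b^k\rho D_t\eta}\,\phi\,z^mdz={}&-\iint\eta\Big\{\psi_k'\,\phi\Big(\frac rb\Big)
+\frac{\psi_k}{b}\,\phi'\Big(\frac rb\Big)\Big(u-\frac{rb'}{b}\Big)\Big\}dxdt\\
&-\int_0^1\Big[\eta\,\psi_k\,\phi\Big(\frac rb\Big)\Big]_{t=0}dx,
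\end{split}
\end{equation}
where $\psi_k=\psi b^{k-n}\in H^1(0,\infty)$. Recall that $b'\in L^2_{loc}(J)$ and that $u^a$ is bounded in $L^2(0,T;L^\infty(\delta,1))$. Hence Lemma \ref{empty} implies
\begin{equation}\label{inertia}
\av{b^k\rho^aD_t\eta^a}\to0\ \text{ as distributions on }(0,1),\quad\text{whenever }|\eta^a|\leq C(1+e^a).
\end{equation}
The subsequences chosen below depend on $\psi$. This is harmless, since their limits will be identified.

\begin{lemma}\label{velocity}
We have $u=rb'/b$ in $\cV$. Moreover, $u^a\to u$ in $L^2_{loc}(\Omega)$ and $\partial_ru^a\to\partial_ru$ in $L^2_{loc}(\cV)$.
\end{lemma}

\begin{proof}
By Lemma \ref{empty}, the limit of the momentum equation in $\cV$ is $\partial_rw=0$. Thus $u=A_1(t)r+A_2(t)r^{-m}$. By \eqref{A1} and lower semicontinuity, $\int_0^1u^2r^{2m-1}dr<\infty$ for a.e.\ $t$, and this forces $A_2=0$. Letting $x\downarrow0$ in $D_tr=u$, we get $b'=u(t,b)=A_1b$ on $J$.

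Let $g^a=\av{r^{2m}(u^a-u)^2}$. By \eqref{A3}, $\sqrt{g^a}$ is bounded in $C^{1/2}_{loc}(0,z_1)$, so $g^a$ converges locally uniformly to a continuous function $g\geq0$. By \eqref{fluid}, $g=0$ for $z\geq1$. By \eqref{A1} and Fatou's lemma, $\int_0^1g\,dz/z<\infty$, and so $\liminf_{z\downarrow0}g=0$.

Since $r^{-m}\partial_r(r^mu)=w$ and $\partial_rw=0$ in $\cV$, we have on $(0,1)$
\begin{equation}\label{convex}
\frac12(z^{-m}\partial_z)^2g^a=\av{b^{2n}(w^a-w)^2}+\av{b^{2n}u^a\partial_rw^a}-\av{b^{2n}u\,\partial_rw^a}.
\end{equation}
The last term tends to zero as a distribution, because $u\,\partial_rw^a=\partial_r(uw^a)-w^a\partial_ru$ and $w^a\rightharpoonup w$. For the middle term we use the momentum equation:
\[
\nu u^a\partial_rw^a=\tfrac12\rho^aD_t(u^a)^2+\partial_r(u^ap^a)-p^a\partial_ru^a .
\]
Its contribution tends to zero by \eqref{inertia} and Lemma \ref{empty}. Hence $g$ is a convex function of $z^n$ on $(0,1)$. In view of its behavior at the two endpoints, $g\equiv0$. Then \eqref{convex} shows that $\av{b^{2n}(w^a-w)^2}\to0$ in $L^1_{loc}(0,1)$.

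Every point of $\Omega\setminus\cF$ has $t\in J$ and $0<r/b(t)\leq1$. As $\psi$ is arbitrary, the lemma follows.
\end{proof}

We now define $\theta$ in $\cV$ by \eqref{vac}, with $\theta(t,b)=\theta_b(t)$. In $\cV$ we have $Q=n(2\mu+n\lambda)(b'/b)^2$, and therefore
\begin{equation}\label{static}
-\kappa\Delta\theta=Q,\qquad\kappa\partial_r\theta=-\nu u\,\partial_ru-\frac{m\lambda u^2}{r}\qquad\text{in }\cV .
\end{equation}
Also, $\theta\leq\theta^*(t)$ in $\cV$, where $\theta^*=\theta(\cdot,0)\in L^1_{loc}(J)$.

\begin{lemma}\label{temperature}
We have $\theta^a\to\theta$ in $L^1_{loc}(\Omega)$.
\end{lemma}

\begin{proof}
We will use Kato's inequality: if $\rho D_tf-\kappa\Delta f=F$, then $\rho D_tf_+-\kappa\Delta f_+\leq|F|$ in the sense of distributions.

\smallskip
\emph{Step 1: $\av{(\theta-\theta^a)_+}\to0$ in $L^1_{loc}(0,1]$.} These functions are bounded by $\int\psi\theta^*dt$ on $(0,1)$. Let $k\geq0$ be their weak-$*$ limit.

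Take $\Theta=\alpha(t)-\beta(t)r^2$ with $\alpha,\beta$ smooth, and let $k_\Theta$ be the weak-$*$ limit of $\av{(\Theta-\theta^a)_+}$. We have
\[
(\rho^aD_t-\kappa\Delta)(\Theta-\theta^a)=\rho^aD_t\Theta-\kappa\Delta\Theta-Q^a+p^aw^a .
\]
By Lemmas \ref{empty} and \ref{velocity}, the right side tends to $-\kappa\Delta\Theta-Q$ in $L^1_{loc}(\cV)$. Kato's inequality and \eqref{inertia} give
\[
\kappa\Delta k_\Theta\geq-\av{b^2|\kappa\Delta\Theta+Q|}\quad\text{on }(0,1),
\]
and clearly $|k_\Theta-k|\leq\av{|\Theta-\theta|}$. Let $\alpha,\beta$ converge in $L^1_{loc}(J)$ to the coefficients of $\theta$. By \eqref{static} we obtain $\Delta k\geq0$, that is, $z^mk'$ is nondecreasing. If it were negative somewhere, $k$ would be unbounded near $z=0$, because $m\geq1$. Hence $k$ is nondecreasing.

It remains to see that $k$ vanishes at $z=1$. For functions of $t$, put
\[
d(f_1,f_2)=\int\psi\,\theta^*\min\{1,|f_1-f_2|\}\,dt,
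\]
and write $L^a_z=\log\theta^a(\cdot,zb)$ and $L_z=\log\theta(\cdot,zb)$. Since $(\theta-\theta^a)_+\leq\theta\min\{1,|\log\theta-\log\theta^a|\}$, we have, for $z<1$ close to $1$ and $z'=2-z$,
\[
\av{(\theta-\theta^a)_+}(z)\leq d(L_z,L_{z'})+d(L_{z'},L^a_{z'})+d(L^a_{z'},L^a_z).
\]
The middle term tends to zero with $a$, since $z'>1$. The first term tends to zero as $z\uparrow1$, since $\theta(t,\cdot)$ is continuous at $b(t)$. So does the third, uniformly in $a$, because $\|L^a_{z'}-L^a_z\|_{L^2(\operatorname{supp}\psi)}\leq C_\psi|z'-z|^{1/2}$ by \eqref{ent}. Thus $k(1-)=0$, and so $k\equiv0$.

\smallskip
\emph{Step 2: there is no concentration at the interface.} For $N=0,1,2,\dots$, let $g_N$ be the limit of $\av{(\theta^a-N)_+}$ as a measure on $(0,z_1)$. By \eqref{A1}, these measures are locally bounded, uniformly in $N$. We claim that $g_0$ is a continuous function and that
\begin{equation}\label{trace}
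g_0(1)=\int\psi\,\theta_b\,dt .
\end{equation}
With $\eta^a=(\theta^a-N)_+$, Kato's inequality gives
\[
\kappa\Delta\av{\eta^a}\geq\av{b^2\rho^aD_t\eta^a}-\av{b^2|Q^a-p^aw^a|}\quad\text{on }(0,z_1).
\]
By \eqref{A3}, $z^m\av{b^2|Q^a-p^aw^a|}$ converges to a locally finite measure $\mathfrak{m}$, which does not depend on $N$.

We can pass to the limit in \eqref{transport}. For the product $\eta^au^a$ this follows from \eqref{rhoterms}. For the other terms it follows from the convergence of the data and the convergence of $\eta^a$ in $L^2_tL^1_x$, which is a consequence of Lemma \ref{lagconv}(c) and the energy bound. After the change of variable $x\mapsto z=r/b$, the limit takes the form $\int(F_N\phi+\tilde F_N\phi')dz$ with $F_N,\tilde F_N\in L^1(0,z_1)$. Their norms are at most
\[
C_\psi\int_{\operatorname{supp}\psi}\int_0^1(\theta-N)_+\big(1+|u|+|b'|\big)dxdt+C_\psi\int_0^1(\theta_0-N)_+dx,
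\]
which is finite and tends to zero as $N\to\infty$. We arrive at
\[
W_N'\geq F_N-\mathfrak{m},\qquad W_N\equiv\kappa z^mg_N'+\tilde F_N .
\]
Thus $W_N$ is the sum of a nondecreasing function and a function that is locally bounded uniformly in $N$. Its integral against any fixed test function is bounded uniformly in $N$. Testing with nonnegative functions supported on either side of a given compact interval, we see that $W_N$ is locally bounded uniformly in $N$. Consequently $g_N$ is locally absolutely continuous, and near $z=1$,
\[
|g_N(z)-g_N(1)|\leq C_\psi|z-1|+C\|\tilde F_N\|_{L^1}.
\]
On $(1,z_1)$, \eqref{fluid} gives $g_N=\av{(\theta-N)_+}$, which tends to zero in $L^1_{loc}$ as $N\to\infty$. Hence $g_N(1)\to0$. On the same interval $g_0-g_N=\av{\min\{\theta,N\}}$. Letting $z\downarrow1$, we get $g_0(1)-g_N(1)=\int\psi\min\{\theta_b,N\}dt$. Now \eqref{trace} follows as $N\to\infty$.

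\smallskip
\emph{Step 3: conclusion.} Write \eqref{Heq} as
\[
\kappa\partial_r\theta^a=r^{-m}\partial_tH^a+(\rho^ae^a+p^a)u^a-\nu u^a\partial_ru^a-\frac{m\lambda(u^a)^2}{r},
\]
and integrate it against $\psi(t)\phi(r/b(t))$, with $\phi\in C_c^\infty(0,1)$. The first two terms on the right contribute at most a constant times the maximum of $H^a$ on the support, and this tends to zero. By Lemma \ref{velocity} and \eqref{static}, the sum of the other two converges to $\kappa\partial_r\theta$. Hence $g_0'=\av\theta'$ on $(0,1)$. Together with \eqref{trace} and \eqref{fluid}, this shows that $g_0=\av\theta$ a.e.\ on $(0,z_1)$. Finally,
\[
\av{|\theta^a-\theta|}=\av{\theta^a-\theta}+2\av{(\theta-\theta^a)_+}.
\]
The first term on the right tends to zero weakly as a measure on $(0,z_1)$. The second tends to zero in $L^1_{loc}(0,z_1)$, by Step 1 for $z\leq1$ and by dominated convergence for $z>1$. The left side is nonnegative, so it tends to zero in $L^1_{loc}(0,z_1)$. Since $\psi$ is arbitrary, this and \eqref{fluid} prove the lemma.
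\end{proof}

\section{Global in Time Weak Solutions}\label{s7}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{temperature}, the weak limit of $\log\theta^a$ is $\log\theta$ on all of $\Omega$. The estimates \eqref{A1}--\eqref{A3} pass to the limit by Fatou's lemma and weak lower semicontinuity. The entropy production is lower semicontinuous as well. Indeed, $Q$ is a nonnegative quadratic form in $\nabla\bu$, and for each $\epsilon>0$ the functions $(\theta^a+\epsilon)^{-1/2}\nabla\bu^a$ converge weakly in $L^2_{loc}(\Omega)$ to $(\theta+\epsilon)^{-1/2}\nabla\bu$. By the Cauchy-Schwarz inequality, for $0<\varepsilon\leq1$,
\begin{equation}\label{small}
\frac1\varepsilon\int_0^T\!\!\int_0^\varepsilon|u|\,r^mdrdt
\leq T^{1/2}\Big(\int_0^T\!\!\int_0^\varepsilon u^2r^{2m-1}drdt\Big)^{1/2}.
\end{equation}
The right side is finite and tends to zero with $\varepsilon$. In particular $\bu$ is integrable, and (i) is proved. Part (ii) follows from Lemma \ref{lagconv}(c).

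\smallskip
\emph{Mass.} A scalar test function may be replaced by its spherical mean. For radial $\varphi$, we have $\frac{d}{dt}\int\varphi(t,r^a)dx=\int(\partial_t\varphi+u^a\partial_r\varphi)dx$, and \eqref{rhoterms} gives \eqref{wmass}.

\smallskip
\emph{Momentum.} The approximate solutions satisfy \eqref{wmom} with the test function $\zeta_\varepsilon\bphi$ when $2a<\varepsilon$. By \eqref{rhoterms} and Lemma \ref{velocity}, so does the limit. By symmetry, we may replace $\bphi$ by the average of $O^T\bphi(t,O\bx)$ over the orthogonal group, and thus assume $\bphi(t,0)=0$. Then $|\nabla(\zeta_\varepsilon\bphi)|\leq C$ and $|\nabla^2(\zeta_\varepsilon\bphi)|\leq C/\varepsilon$, while $\zeta_\varepsilon\bphi=\bphi$ for $r\geq\varepsilon$. As $\varepsilon\to0$, the terms containing $\rho$ converge by dominated convergence, and the viscous term converges by \eqref{small}. This proves \eqref{wmom}. For general $\bphi$, an integration by parts shows that
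\[
\Big|\iint\zeta_\varepsilon\big(\mathbb{S}:\nabla\bphi+\bu\cdot\mathcal{L}\bphi\big)\Big|
\leq C\iint|\bu||\nabla\zeta_\varepsilon||\nabla\bphi|,
\]
so \eqref{pv} also follows from \eqref{small}.

\smallskip
\emph{Energy.} Let $\varphi$ be radial, with $\partial_r\varphi(t,1)=0$. Denote by $X_\varepsilon$ the integral under the limit sign in \eqref{wen}, divided by $|\partial B|$. By \eqref{Heq}, the approximate solutions satisfy
\begin{equation}\label{X}
X_\varepsilon=\int_0^\infty\!\!\int_0^1H\,\zeta_\varepsilon\,\partial_t\partial_r\varphi\,drdt
+\int_0^1\big[H\zeta_\varepsilon\,\partial_r\varphi\big]_{t=0}dr .
\end{equation}
We let $a\to0$. The convective term converges by \eqref{rhoterms}, and the heat flux by Lemma \ref{temperature}. The term $\mathbb{S}^a\bu^a$ is the product of a weakly and a strongly convergent sequence in $L^2_{loc}(\Omega)$. On the right side, $\int H^af\,dr=\int e^a\big(\int_{r^a}^1f\,ds\big)dx$ for continuous $f$, so \eqref{rhoterms} applies. Hence \eqref{X} holds for the limit, with $H(t,r)=\int_0^r\rho e\,s^mds$.

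Since $H$ is bounded, we may let $\varepsilon\to0$ on the right of \eqref{X}. We then integrate by parts in $r$. Here $H(t,0)=0$ and $H(t,1)=E$, so the boundary terms add up to $E\int_0^\infty\partial_t\varphi(t,1)dt+E\varphi(0,1)=0$. This gives \eqref{wen}.

\smallskip
\emph{Entropy.} Where $r^a\geq\delta$, Lemma \ref{density} and \eqref{logth} give $|S^a|^2\leq C_\delta(1+v^a+\cD^a)$. Hence $S^a\Phi(t,r^a)$ is bounded in $L^2(dxdt)$ for every continuous $\Phi$ vanishing near $r=0$ and for large $t$. It converges a.e., hence weakly in $L^2$, while $u^a$ converges strongly. The initial entropies converge in $L^1(0,1)$, because $\log v^a_{in}$ is bounded in $L^2$. We can thus pass to the limit in the weak form of \eqref{enteq}, using lower semicontinuity for the production term. This is the first inequality in (iv). The second follows from $\int S^a(t)dx=\int S^a_{in}dx+\int_0^t\cD^a$ and Fatou's lemma, since the positive part of $S^a(t)$ is bounded in $L^2(0,1)$.
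\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Let $I_t=(t,t+1)$ and fix $0<h\leq\frac12$. Since $v\leq C_h$ for $x\geq h$, the inequality \eqref{osc}, applied to the limit solution, gives
\[
|\theta(\tau,x)-\theta(\tau,1)|\leq C_h\big(\cD^{1/2}+\cD\big),\qquad x\geq h .
\]
Likewise, \eqref{Q} and $u(\tau,1)=0$ give, for $x\geq h$,
\[
u^2\leq\Big(\int_{r(\tau,h)}^1\Big|\partial_r\frac ur\Big|dr\Big)^2\leq C_h\cD\int_h^1v\theta\,dx\leq C_h\cD .
\]
As $\cD\in L^1(0,\infty)$, the quantity $u^2+|\theta-\theta(\cdot,1)|$ tends to zero in $L^1(I_t\times(h,1))$ as $t\to\infty$. By conservation of energy,
\[
E-(1-h)\theta(\tau,1)=\int_h^1\big(e-\theta(\tau,1)\big)dx+\int_0^he\,dx .
\]
By \eqref{equi}, the last term is small in $L^1(I_t)$ for small $h$, uniformly in $t$. Letting $t\to\infty$ and then $h\to0$, we conclude that
\begin{equation}\label{relax}
\int_{I_t}\!\int_0^1\big(u^2+|\theta-E|\big)dxd\tau\to0 .
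\end{equation}

Next let $t_j\to\infty$. By \eqref{sigma} with $a=0$ and \eqref{relax},
\[
\Gamma(t_j+t,x)-\Gamma(t_j+\tau,x)\to-\frac{nRE}{\nu}(t-\tau)
\]
locally in measure in $(t,\tau)$, uniformly for $x\geq h$. For $\tau\leq t$ the left side is at most $C_h-c(t-\tau)$, by Lemma \ref{stress}. This bound and $\int\theta\,dx\leq E$ control the contribution of the distant past in \eqref{formula}. Therefore
\[
v(t_j+\cdot,\cdot)\to\frac{RE}{\nu}\int_0^\infty\exp\Big\{-\frac{nRE}{\nu}s\Big\}ds=\frac1n
\quad\text{in }L^1((0,1)\times(h,1)).
\]
The derivatives $D_tv^a=v^aw^a$ are bounded in $L^2(I_t\times(h,1))$, uniformly in $t$ and $a$. Hence $t\mapsto v(t)\in L^2(h,1)$ is uniformly continuous, and so $v(t)\to1/n$ in $L^1(h,1)$ as $t\to\infty$. It follows that
\[
b(t)^n\leq r(t,h)^n=1-n\int_h^1v\,dx\to h
\]
and
\[
\int_0^1|\rho-n|\,r^mdr\leq h+r(t,h)^n+\int_h^1|1-nv|\,dx\to2h .
\]
Since $h$ is arbitrary, the proof is complete.
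\end{proof}

\end{document}
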